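\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PQSym{{\bf PQSym}}
\def\CQSym{{\bf CQSym}}
\def\SG{{\mathfrak S}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\br}{br}

\title[Parking functions and descent algebras of Coxeter groups]
{Parking Functions and Descent Algebras of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
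We define an internal product on the $m$-parking functions of every finite
Coxeter group. The resulting algebra is canonical, and its invariants form a
Fuss--Catalan algebra having the descent algebra as a left ideal. For a Weyl
group, the product can be obtained from a parkization if and only if $m$ is
even or every component is of type $A$ or of rank two.
\end{abstract}

\maketitle

\section{Introduction}

The descent algebra of Solomon \cite{Sol} exists for every finite Coxeter
group $W$. By a theorem of Bidigare \cite{Bid}, it is opposite to the algebra
of $W$-invariants in the algebra of the face monoid $\Sigma$ of the reflection
arrangement.

For symmetric groups, Novelli and Thibon \cite{NT1} found a larger structure.
Their parkization of words yields an associative product $*$ on the space
$\PQSym_n$ spanned by parking functions of length $n$. The invariants form an
algebra $\CQSym_n$ of Catalan dimension, in which the descent algebra is a left
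ideal. They later located the face algebra inside $\PQSym_n$ \cite{NT3}, studied
other subalgebras \cite{NT2}, and introduced coloured and type $B$ versions of
the Hopf algebra of parking functions \cite{NT4}. Parkization also underlies a
Hopf monoid in species \cite{LL}.

Parking functions, too, exist for every $W$, and they depend on a Fuss
parameter $m\ge1$ \cite{Hai,ARR,Rho,DJ}. There are $(mh+1)^r$ of them when $W$
is irreducible of rank $r$ and Coxeter number $h$. To our knowledge, no
internal product has been defined on them in this generality.

Our purpose is to extend the theorem of \cite{NT1} to all $W$ and all $m$, and
to determine how much of it survives. The product always exists, and its
algebra depends only on $W$ and $m$. When $W$ is a Weyl group and $m$ is even,
it comes from a parkization given by one formula in all types: round the value
of each root on a vector, and truncate it at a threshold depending on the
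roots which vanish on that vector. When $m$ is odd, and in particular when
$m=1$, a parity argument excludes any parkization for irreducible groups of
rank at least three outside type $A$. The precise statement is
Theorem~\ref{main}. For noncrystallographic groups we obtain the product, but
we do not construct a parkization.

Several ideas are borrowed. Modules over $\Sigma$ are treated at length in
\cite{AM}, and $\Sigma$ acts on affine faces in \cite{AP}. Truncated root
values go back to Shi's sign types \cite{Shi}. Our enumeration uses the alcove
method of Haiman, Sommers and Athanasiadis \cite{Hai,Som1,Som2,Ath}. The
arrangements of Section~\ref{geom} are deformations of restricted reflection
arrangements; Shi-like deformations of this kind, with product formulas, are
due to Bernardi and Douvropoulos \cite{BD}.

\section{Faces, parking functions and parkization}

Let $W$ be a finite reflection group of a real vector space $V$, fixing no
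nonzero vector, with root system $\Phi\subset V^*$ and simple reflections $S$.
We take $\Phi$ crystallographic if $W$ is a Weyl group, and made of unit
vectors if $W$ is irreducible and noncrystallographic.

A \emph{face} is a sign vector $F=(\sgn\alpha(x))_{\alpha\in\Phi}$, identified
with the set of vectors $x$ giving it. Its span is a flat $X=\supp F$. We write
$\Phi_F=\Phi_X$ for the set of roots vanishing on $F$, and $W_F=W_X$ for the
parabolic subgroup which they generate, regarded as a reflection group of
$V/X$. This subgroup is the stabilizer of $F$ and of each of its points.

The faces form a monoid $\Sigma$, where $(FG)(\alpha)$ is $F(\alpha)$ if this
is nonzero, and $G(\alpha)$ otherwise. The unit is the origin $O$. One has
$FGF=FG$, and $FG=F$ if and only if $\Phi_F\subset\Phi_G$. We write $F\le G$
when $FG=G$. The faces $G\ge F$ are identified with the faces of $W_F$. We
denote by $\chi_X$ the characteristic polynomial of the arrangement induced on
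a flat $X$, so that
\begin{equation}\label{chi}
\sum_{X\subset Y}\chi_X(t)=t^{\dim Y}\qquad\text{for every flat }Y.
\end{equation}

Fix $m\ge1$. If $W$ is irreducible, set
$\psi_W^\pm(w)=(mh\pm1)^{\dim\Fix(w)}$. In general, take the product over the
irreducible components. A \emph{parking set}, respectively a \emph{prime
parking set}, is a $W$-set with parabolic stabilizers and with character
$\psi_W^+$, respectively $\psi_W^-$. Such a set is unique up to isomorphism.
It has exactly one fixed point, since a Coxeter element has trace $1$ and lies
in no proper parabolic subgroup. For an irreducible Weyl group with root
lattice $Q$, one can take $Q/(mh\pm1)Q$ \cite{Hai,Som1}.

For every $W$, the multichains $w_1\le\dots\le w_m$ of noncrossing partitions,
each contributing an orbit $W/W_{\Fix(w_1)}$, give a parking set, and those in
which $w_m$ has full support give a prime parking set \cite[\S3.2]{DJ}. Sorting
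the multichains by the support of $w_m$, we get
\begin{equation}\label{prime}
\psi_W^+=\sum_{J\subset S}\Ind_{W_J}^W\psi_{W_J}^-.
\end{equation}
For irreducible $W$, the orbit $W/W_X$ occurs in a prime parking set with
multiplicity \cite[\S3.2]{DJ}
\begin{equation}\label{krew}
\chi_X(mh-1)/[N(W_X):W_X].
\end{equation}

\begin{definition}
A \emph{parking semigroup} is a $W$-set $P$, with a left action of the monoid
$\Sigma$ and a map $\pack:P\to\Sigma$, such that
\begin{enumerate}
\item[(P1)] $w(F\cdot a)=(wF)\cdot(wa)$, and $\pack$ commutes with the actions
of $W$ and of $\Sigma$;
\item[(P2)] for every face $F$, the set $F\cdot P$ is a parking set of $W_F$.
\end{enumerate}
Its \emph{internal product} is $a*b=\pack(a)\cdot b$. It is \emph{strict} if
$a$ and $\pack(a)$ always have the same stabilizer.
\end{definition}

By (P1), the product is $W$-equivariant and associative, both bracketings of
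$a*b*c$ being equal to $\pack(a)\pack(b)\cdot c$. For $F=O$, (P2) says that $P$
is a parking set. We denote its fixed point by $o$; thus $\pack(o)=O$. The
other cases of (P2) make the construction compatible with parabolic subgroups,
as the splitting formula of Section~\ref{sub} requires.

\begin{definition}
A \emph{parkization} is a $W$-equivariant surjection $\Park:U\to P$ from a
$W$-stable subgroup $U$ of $V$ onto a parking semigroup, such that
$\pack(\Park(x))$ is the face of $x$, and
\begin{equation}\label{lex}
\Park(x)*\Park(y)=\Park(tx+y)\qquad\text{for all large integers }t.
\end{equation}
\end{definition}

In this case $P$ is strict, because the stabilizer of $\Park(x)$ lies between
those of $x$ and of its face, which are equal. The vectors play the role of
words, and $tx+y$ replaces the lexicographic product of alphabets. If
${\bf G}_a$ is the indicator function of $\Park^{-1}(a)$, then \eqref{lex}
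realizes the coproduct dual to $*$:
\[
\lim_{t\to\infty}{\bf G}_a(tx+y)=\sum_{b*c=a}{\bf G}_b(x)\,{\bf G}_c(y).
\]

\begin{example}\label{NT}
Let $W=\SG_n$, $m=1$ and $U=\Z^n/\Z(1,\dots,1)$. Faces are ordered set
partitions of $[n]$, or packed words. The product $a*b$ of \cite{NT1} is the
parkized word of $ta+b$ for large $t$. It is computed by parkizing $b$ on each
block of $\pack(a)$, and shifting the result by the total size of the preceding
blocks. Its associativity, which is the main theorem of \cite{NT1}, gives
the action of $\Sigma$. The set $F\cdot P$ is the product of the sets of
parking functions on the blocks of $F$. So the parkization of \cite{NT1} is one
in our sense.
\end{example}

\section{Geometric realization of parking functions}\label{geom}

In this section, $W$ is a Weyl group. We first count the regions of a Catalan
arrangement on an affine subspace. The answer is the one found in the
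enumeration of nonnesting partitions by type \cite{Som2,Rho}.

\begin{lemma}\label{count}
Let $W$ be irreducible, with simple roots $\alpha_1,\dots,\alpha_r$, and let
$J\subset[r]$. Set
\[
X=\{\alpha_i=0,\ i\in J\},\qquad L=\{\alpha_i=m,\ i\in J\}.
\]
The hyperplanes $\alpha=k$, for $\alpha\in\Phi$, $k\in\Z$ and $|k|<m$, cut $L$
into $\chi_X(mh+1)$ regions.
\end{lemma}

\begin{proof}
None of these hyperplanes contains $L$. Let $\chi_L$ be the characteristic
polynomial of their traces on $L$, and let $d=\dim X$. Let $-\alpha_0$ be the
highest root, and write $\sum_{i=0}^rc_i\alpha_i=0$ with $c_0=1$, so that
$\sum c_i=h$. Let $f$ be the index of the coroot lattice $Q^\vee$ in the
coweight lattice $\Lambda$.

For $q\ge1$, each $W$-orbit in $\Lambda/qQ^\vee$ has one representative $z$ in
the closed fundamental alcove dilated by $q$. Its coordinates
$z_0=q+\alpha_0(z)$ and $z_i=\alpha_i(z)$, $i\ge1$, are arbitrary nonnegative
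integers with $\sum c_iz_i=q$. The roots vanishing on $z$ modulo $q$ form a
root system with base $\{\alpha_i: z_i=0\}$, whose Weyl group is the stabilizer
of the class of $z$.

Consider the $w\in W$ which map $\{\alpha_i:i\in J\}$ into
$\{\alpha_0,\dots,\alpha_r\}$, and let $I_w$ be the set of the $d+1$ indices
missed by the image. Let $E(t)$, respectively $E^\circ(t)$, be the number of
pairs formed by such a $w$ and a nonnegative, respectively positive, integer
solution of $\sum_{i\in I_w}c_iz_i=t$. These are quasi-polynomials with period
$\ell=\operatorname{lcm}(c_i)$. By Ehrhart reciprocity,
$E(t)=(-1)^dE^\circ(-t)$.

Let $q$ be a large prime. We apply the finite field method
\cite[\S3.11]{Sta} twice, noting that $\Lambda/qQ^\vee\to\Lambda/q\Lambda$ is
$f$-to-one.

First, $f\chi_X(q)$ counts the $u\in\Lambda/qQ^\vee$ on which exactly the
roots of $\Phi_X$ vanish modulo $q$. The elements $w$ carrying such a $u$ to
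its representative $z$ form a coset of $W_X$. Exactly one of them maps
$\{\alpha_i:i\in J\}$ onto $\{\alpha_i:z_i=0\}$. Conversely, any such pair
$(w,z)$ comes from $u=w^{-1}z$. Hence $f\chi_X(q)=E^\circ(q)$.

Second, $f\chi_L(q)$ counts the $u$ such that $\alpha_i(u)\equiv m$ for
$i\in J$, and $\alpha(u)\not\equiv k$ for all $\alpha\in\Phi$ and $|k|<m$. When
all $z_i$ are positive, the least positive residue of any $\alpha(z)$ is
$\sum k_iz_i$, for an expression $\alpha=\sum_{i=0}^r k_i\alpha_i$ with
nonnegative integers $k_i$. So the last condition on $u$ means that all
$z_i\ge m$. In that case the element $w$ with $wu=z$ is unique, and the roots
with $\alpha(z)\equiv m$ are the $\alpha_i$ with $z_i=m$. Subtracting $m$ from
every $z_i$ gives $f\chi_L(q)=E(q-mh)$.

By Dirichlet's theorem, the first identity shows that $E^\circ$ agrees with
$f\chi_X$ on every residue class prime to $\ell$. The tables of root systems
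show that each prime factor of $\ell$ divides $h$, so $mh-q$ is prime to
$\ell$. Therefore $\chi_L(q)=(-1)^d\chi_X(mh-q)$ for all large primes $q$, and
this is an identity of polynomials. By Zaslavsky's theorem, the number of
regions is $(-1)^d\chi_L(-1)=\chi_X(mh+1)$.
\end{proof}

A \emph{system of cuts} is a family of finite sets $C_X(\alpha)\subset\R$,
indexed by the flats $X$ and the roots $\alpha\notin\Phi_X$, such that
\[
0\in C_X(\alpha),\qquad C_{wX}(w\alpha)=C_X(\alpha),\qquad
C_Y(\alpha)\subset C_X(\alpha)\ \text{ if }X\subset Y.
\]
Let $\mathcal B_X$ be the arrangement in $X$ of the hyperplanes $\alpha=k$,
$k\in C_X(\alpha)$. Let $P$ be the set of all regions of all the
$\mathcal B_X$. A region $a$ of $\mathcal B_X$ lies in a face of support $X$,
which we call $\pack(a)$. It is determined by the components $a_\alpha$ of
$\R\setminus C_X(\alpha)$ containing $\alpha(a)$; we set $a_\alpha=\{0\}$ for
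$\alpha\in\Phi_X$. If the face of $x\in V$ has support $X$, let $\Park(x)$ be
the region of $\mathcal B_X$ containing $(1-\varepsilon)x$ for small
$\varepsilon>0$.

\begin{lemma}\label{cuts}
There is an action of $\Sigma$ on $P$, satisfying {\rm(P1)}, such that
$F\cdot\Park(y)=\Park(tx+y)$ for $x\in F$ and large $t$. The $W_F$-set
$F\cdot P$ is isomorphic to the set built for $W_F$ from the cuts
$C_Y(\alpha)$ with $Y\supset F$ and $\alpha\in\Phi_F$. If $W$ is irreducible
and each $\mathcal B_X$ has $\chi_X(mh+1)$ regions, then $P$ is a parking set.
\end{lemma}

\begin{proof}
Let $a=\Park(y)$. For large $t$, the face of $tx+y$ is $F\pack(a)$. Its support
$Y$ contains that of $\pack(a)$. For $\alpha\notin\Phi_Y$, the interval of
$\Park(tx+y)$ at $\alpha$ is therefore
\begin{itemize}
\item the unbounded component of $\R\setminus C_Y(\alpha)$ of sign
$F(\alpha)$, if $F(\alpha)\ne0$;
\item the component of $\R\setminus C_Y(\alpha)$ containing $a_\alpha$, if
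$F(\alpha)=0$.
\end{itemize}
The second component exists because $C_Y(\alpha)$ is contained in the set of
cuts used for $a$. The result depends only on $F$ and $a$, and defines
$F\cdot a$. Clearly $O\cdot a=a$, and (P1) holds.

Both $G\cdot(F\cdot a)$ and $(GF)\cdot a$ lie in the face $GF\pack(a)$, so they
use the same cuts. At a root $\alpha$ with $(GF)(\alpha)\ne0$, both have the
unbounded component of sign $(GF)(\alpha)$. At any other root not vanishing on
that face, both have the component containing $a_\alpha$. So they are equal.

The two rules also show that $F\cdot\Park(y)$ is determined by its coordinates
in $\Phi_F$, and that these are the coordinates of the parkized image of $y$ in
$V/\supp F$. This proves the second assertion.

Finally, a region of $\mathcal B_X$ has stabilizer $W_X$, so it is fixed by $w$
if and only if $X\subset\Fix(w)$. Since $\Fix(w)$ is a flat, the last
assertion follows from \eqref{chi}.
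\end{proof}

For a flat $X$ and a root $\alpha$, define the \emph{threshold}
\begin{equation}\label{tau}
\tau_X(\alpha)=m+\frac m4\sum_{\beta\in\Phi_X}|\alpha(\beta^\vee)|.
\end{equation}
It is an integer when $m$ is even.

\begin{proposition}\label{three}
In each of the following cases there is a system of cuts for which
$\Park:V\to P$ is a parkization.
\begin{enumerate}
\item[(a)] $m$ is even. One can take
$C_X(\alpha)=\{k\in\Z:|k|<\tau_X(\alpha)\}$.
\item[(b)] $W=\SG_n$. One can take
$C_X(x_j-x_i)=\{k\in\Z:-mn_j<k<mn_i\}$, where $n_i$ is the size of the block
containing $i$ in the set partition attached to $X$.
\item[(c)] $W$ is of type $B_2$ or $G_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets in (a) and (b) are systems of cuts. In both cases, the cuts induced on
$W_F$ are given by the same rule on each irreducible component of $\Phi_F$. By
Lemma~\ref{cuts}, it is enough to show, for irreducible $W$, that
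$\mathcal B_X$ has $\chi_X(mh+1)$ regions. We may assume that $X$ is as in
Lemma~\ref{count}, and we show that $\mathcal B_X$ is a translate of the
arrangement on $L$.

(a) Let $\rho$ be half the sum of the positive coroots of $\Phi_X$, so that
$L=X+m\rho$. Let $R$ be the set of roots having a given nonzero restriction
$\lambda$ to $X$. It is stable under $W_X$. Some positive system of $\Phi_X$
consists of roots $\beta$ with $\alpha(\beta^\vee)\ge0$, so
\[
\max_{w\in W_X}\alpha(w\rho)=\frac14\sum_{\beta\in\Phi_X}|\alpha(\beta^\vee)|.
\]
Hence $\delta=\max_{\alpha\in R}\alpha(\rho)$ satisfies
$m+m\delta=\max_{\alpha\in R}\tau_X(\alpha)$.

The numbers $\alpha(\rho)$, $\alpha\in R$, are congruent modulo $1$, since two
roots of $R$ differ by an integer combination of the $\alpha_i$, $i\in J$. They
form a set symmetric about $0$, since the longest element of $W_X$ sends $\rho$
to $-\rho$. If $\alpha(\rho)>0$, then $\alpha(\alpha_i^\vee)>0$ for some
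$i\in J$; so $\alpha-\alpha_i\in R$, with value $\alpha(\rho)-1$. These numbers
are therefore $-\delta,-\delta+1,\dots,\delta$.

Translation by $-m\rho$ turns the hyperplane $\alpha=k$ of $L$ into the
hyperplane $\lambda=k-m\alpha(\rho)$ of $X$. As $m$ is even, $m\delta$ is an
integer. So when $\alpha$ runs over $R$ and $|k|<m$, the right-hand side runs
over all integers of absolute value less than $m+m\delta$. This set is
$\bigcup_{\alpha\in R}C_X(\alpha)$, as required.

(b) Translate $X$ onto $L$ by adding $0,m,2m,\dots$ to the coordinates in each
block. The hyperplanes of $L$ involving the blocks of $i$ and $j$ pull back to
\[
x_j-x_i=k+m(u-v),\qquad |k|<m,\quad 0\le u<n_i,\quad 0\le v<n_j.
\]
The right-hand side runs over $C_X(x_j-x_i)$.

(c) Take $C_V(\alpha)=\{k\in\Z:|k|<m\}$. Lemma~\ref{count} with $J=\emptyset$
gives the right number of regions in $V$. On a flat $X$ of dimension one, the
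roots have at most $h/2$ nonzero restrictions up to sign. So the equations
$\alpha=k$, $|k|<m$, define at most $h(m-1)+1$ points of $X$. As $h$ is even,
we can enlarge this set to a symmetric set $D_X$ of $mh-1$ points, with
$D_{wX}=wD_X$. Put $C_X(\alpha)=\alpha(D_X)$. Then $\mathcal B_X$ has
$mh=\chi_X(mh+1)$ regions. The cuts induced on a parabolic subgroup of rank one
are those of (b), so Lemma~\ref{cuts} applies again.
\end{proof}

\section{The internal product}

We can now state the main result.

\begin{theorem}\label{main}
Let $W$ be a finite Coxeter group and let $m\ge1$.
\begin{enumerate}
\item[(i)] There exists a parking semigroup $P$. Over any field $\K$, the
algebra $(\K P,*)$ depends up to isomorphism only on $W$ and $m$. For $W=\SG_n$
and $m=1$, it is $(\PQSym_n,*)$.
\item[(ii)] There exists a strict parking semigroup if and only if $m$ is even
or every irreducible component of $W$ is of type $A$ or dihedral.
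\item[(iii)] If $W$ is a Weyl group, the same condition is necessary and
sufficient for the existence of a parkization.
\end{enumerate}
\end{theorem}

For a Weyl group and even $m$, the construction is explicit. Number the
intervals of Proposition~\ref{three}(a) by $\pm1,\dots,\pm\tau_X(\alpha)$. The
parking functions are then the maps $a:\Phi\to\Z$ of the form
\begin{equation}\label{formula}
\Park(x)(\alpha)=\sgn\alpha(x)\cdot
\min\bigl(\lceil|\alpha(x)|\rceil,\ \tau_X(\alpha)\bigr),
\end{equation}
where $X$ is the smallest flat containing $x$. If $\Phi_Y$ is the set of roots
on which both $a$ and $b$ vanish, the product is
\begin{equation}\label{product}
(a*b)(\alpha)=
\begin{cases}
\sgn a(\alpha)\cdot\tau_Y(\alpha)&\text{if }a(\alpha)\ne0,\\
\sgn b(\alpha)\cdot\min\bigl(|b(\alpha)|,\tau_Y(\alpha)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{example}
Take type $B_2$ and $m=2$, and list the values on the roots
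$x_1-x_2$, $x_2$, $x_1$, $x_1+x_2$. The dominant parking functions are $0000$
and
\[
\begin{gathered}
0111,\ 0112,\ 0222,\ 0332,\qquad 1011,\ 2022,\ 3023,\ 4024,\\
1111,\ 1112,\ 1122,\ 1222,\ 2122,\ 2222.
\end{gathered}
\]
These $15$ orbits contain $1+8\cdot4+6\cdot8=81$ elements. For instance,
\[
0112*1011=1222,\qquad 1011*0112=2122,\qquad 0111*0112=0332.
\]
\end{example}

The obstruction for odd $m$ comes from a subsystem of type $A_2$.

\begin{proposition}\label{odd}
Suppose that $W$ has an irreducible component of rank at least three which is
not of type $A$. If there is a strict parking semigroup, then $m$ is even.
\end{proposition}

\begin{proof}
The group $W$ has a parabolic subgroup of type $B_3$, $D_4$ or $H_3$. The
longest element $w$ of this subgroup is an involution sending each of its roots
to its opposite. Among these roots is a parabolic subsystem $\Phi_F$ of type
$A_2$. Since $\Phi_{wF}=\Phi_F$, we have $F(wF)=F$.

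For $a\in F\cdot P$, set $\iota(a)=F\cdot(wa)$. Then
$\iota^2(a)=F(wF)\cdot a=a$, so $\iota$ is an involution of $F\cdot P$. It
fixes $F\cdot o$. Conversely, let $\iota(a)=a$ and $G=\pack(a)$. Then
$G=F(wG)$, whence $G(\alpha)=G(w\alpha)=-G(\alpha)$ for $\alpha\in\Phi_F$. Thus
$G=F$. By strictness $a$ is fixed by $W_F$, and by (P2) there is only one such
element in $F\cdot P$. So $\iota$ has exactly one fixed point, and
$|F\cdot P|=(3m+1)^2$ is odd.
\end{proof}

The remaining semigroups are assembled from prime parking sets.

\begin{proposition}\label{free}
Every irreducible $W$ has a parking semigroup. It can be chosen strict if $W$
is dihedral, or if $W$ is of type $H_3$ or $H_4$ and $m$ is even.
\end{proposition}

\begin{proof}
Suppose that each irreducible parabolic subsystem $\Psi$ is given a prime
parking set $\Pi_\Psi$ of its reflection group $W_\Psi$, and a map $\pi$ from
$\Pi_\Psi$ to the faces of $\Psi$, sending the fixed point $0$ to the origin.
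Suppose also that these data are \emph{natural}: each $w\in W$ induces
bijections $\Pi_\Psi\to\Pi_{w\Psi}$, depending only on $w|_\Psi$, compatible
with composition and with $\pi$, and extending the action of $W_\Psi$.

Let $\Pi_F$ be the product of the $\Pi_\Psi$ over the components of $\Phi_F$,
and let $P$ be the $W$-set of pairs $(F,p)$ with $p\in\Pi_F$. Let $\pack(F,p)$
be the face $\ge F$ whose signs on $\Phi_F$ are given by $\pi(p)$. Define
\[
G\cdot(F,p)=
\begin{cases}
(GF,\,p)&\text{if }\Phi_F\subset\Phi_G,\\
(G\pack(F,p),\,0)&\text{otherwise.}
\end{cases}
\]
In both cases $\pack(G\cdot a)=G\pack(a)$, and the rule is $W$-equivariant. If
$\Phi_F\subset\Phi_G\cap\Phi_H$, then $H\cdot(G\cdot(F,p))$ and
$(HG)\cdot(F,p)$ both equal $(HGF,p)$. Otherwise both equal
$(HG\pack(F,p),0)$. So we have an action satisfying (P1). Moreover
$G\cdot P=\{(F,p):F\ge G\}$ has parabolic stabilizers, and its character is
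$\psi^+_{W_G}$ by \eqref{prime}. This proves (P2). If $\pi$ preserves
stabilizers in each $W_\Psi$, then $P$ is strict.

It remains to choose the data. One choice is the \emph{face model}. Write the
prime parking set of $W_\Psi$ as a union of $k_J$ copies of $W_\Psi/W_J$, where
$J$ runs over the sets of simple roots of $\Psi$. Let $\Pi_\Psi$ consist of
$k_J$ copies of each face of type $J$, and let $\pi$ forget the copy. This map
preserves stabilizers. The model is natural as soon as the $k_J$ are invariant
under the diagram automorphisms of $\Psi$ induced by $W$: choose them for one
$\Psi$ in each $W$-orbit, and transport them. There is no condition if
$\Psi=\Phi$, or if $\Psi$ is of type $A_1$ or $H_3$. This settles the dihedral
groups.

In $H_3$ and $H_4$, the other subsystems have type $A_2$, $I_2(5)$ or $A_3$.
In the first two, the orbit of a reflection subgroup has multiplicity
$mh_\Psi-2$ by \eqref{krew}. For even $m$, this can be shared equally between
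the two simple roots. In $A_3$, assign the whole multiplicity of type $A_1$ to
the middle root, and share the multiplicity $4m-2$ of type $A_2$ equally
between the two subsets of that type. The other subsets are symmetric. This
settles $H_3$ and $H_4$ for even $m$.

In the remaining cases, let $\pi$ be constant. For crystallographic $\Psi$,
take $\Pi_\Psi=Q_\Psi/(mh_\Psi-1)Q_\Psi$. For $I_2(5)$, take one point together
with the appropriate numbers of copies of its set of reflections and of its set
of chambers. For $H_3$ and $H_4$, take the set of the face model. All these
choices are natural.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parking semigroups, strictness and parkizations pass to direct products, so
existence may be checked on irreducible components. Proposition~\ref{free}
gives existence in (i). Propositions~\ref{three} and~\ref{free} give
sufficiency in (ii) and (iii). Necessity follows from Proposition~\ref{odd},
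because the target of a parkization is strict. The rest of (i) follows from
Example~\ref{NT} and Theorem~\ref{structure} below.
\end{proof}

\section{Structure and subalgebras of $(\K P,*)$}\label{sub}

Let $P$ be any parking semigroup. For a flat $X$, let $M_X$ be the
$\K\Sigma$-module with basis the faces $H$ of support $X$, in which $G$ sends
$H$ to $GH$ if this has support $X$, and to zero otherwise. Saliola
\cite[\S\S5--6]{Sal} proved that the $M_X$ are the indecomposable projective
modules, and that $\K\Sigma\simeq\bigoplus_XM_X$. Put
\[
p_X=\psi^-_{W_X}(1)=\prod_i(mh_i-1)^{r_i},
\]
where $h_i$ and $r_i$ are the Coxeter numbers and ranks of the components of
$W_X$.

\begin{theorem}\label{structure}
Let $\mathcal N=\bigoplus_XM_X^{\oplus(p_X-1)}$. The algebra $(\K P,*)$ is
isomorphic to $\K\Sigma\oplus\mathcal N$ with the product
$(s,u)(t,v)=(st,sv)$.
\end{theorem}

\begin{proof}
Let $a\in P$. The faces fixing $a$ are closed under products, and they commute
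because they are all $\le\pack(a)$. So there is a largest one, $\br(a)$, and
$a\in F\cdot P$ if and only if $F\le\br(a)$. Since $G\br(a)$ fixes $G\cdot a$,
we have
\begin{equation}\label{br}
\br(G\cdot a)\ge G\br(a).
\end{equation}

Let $P_H=\{a:\br(a)=H\}$. The numbers $|P_H|$ are determined by the triangular
system $\sum_{H\ge F}|P_H|=|F\cdot P|$. By (P2) and \eqref{prime}, the solution
is $|P_H|=p_{\supp H}$.

Let $H$ and $H'$ have the same support, and let $a\in P_H$. Then
$H\cdot(H'\cdot a)=a$. Applying \eqref{br} twice gives $\br(H'\cdot a)\ge H'$
and $H\ge H\br(H'\cdot a)$. The second inequality puts $\br(H'\cdot a)$ inside
$\supp H$, so $\br(H'\cdot a)=H'$. Thus $H'$ maps $P_H$ bijectively onto
$P_{H'}$.

Choose a face $H$ of each support $X$. The elements $H'\cdot a$, for $a\in P_H$
and $\supp H'=X$, then enumerate $P$ without repetition as $X$ varies. By
\eqref{br}, the spans of the elements with $\dim\br\ge d$ form a filtration of
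$\K P$ by submodules. In the associated graded module, the elements
$H'\cdot a$ with $a$ fixed span a copy of $M_X$. As these modules are
projective, $\K P\simeq\bigoplus_XM_X^{\oplus p_X}$.

The module map $\pack:\K P\to\K\Sigma$ has the section $j(F)=F\cdot o$. By the
Krull--Schmidt theorem, its kernel is isomorphic to $\mathcal N$. For $u$ and
$v$ in the kernel, $(j(s)+u)*(j(t)+v)=j(st)+s\cdot v$.
\end{proof}

After adjoining a unit, we therefore obtain the triangular algebra
$\left(\begin{smallmatrix}\K\Sigma&\mathcal N\\0&\K\end{smallmatrix}\right)$.
The quiver of $\K\Sigma$ is the Hasse diagram of the lattice of flats
\cite[\S8]{Sal}, and this algebra has one more vertex, joined to each $X$ by
$p_X-1$ arrows. For $\PQSym_n$, the flats are set partitions, and $p_X$ is the
product of the numbers $(|B|-1)^{|B|-1}$ over the blocks $B$ of size at least
two.

We finish with the analogue of $\CQSym_n$. Let $\mathcal C=(\Z P)^W$, and for a
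face $F$ let $\mathcal C_F=(\Z[F\cdot P])^{W_F}$. Define
$\Ind:\mathcal C_F\to\mathcal C$ and $\Res:\mathcal C\to\mathcal C_F$ by
\[
\Ind f=\sum_{w\in W/W_F}wf,\qquad \Res g=F\cdot g.
\]

\begin{proposition}
The ring $\mathcal C$ has nonnegative structure constants in the basis of orbit
sums. For irreducible $W$ with exponents $e_i$, its rank is the Fuss--Catalan
number $\prod_i(mh+e_i+1)/(e_i+1)$. The element $o$ is a left unit, and
$f\mapsto f*o$ projects $\mathcal C$ onto a left ideal anti-isomorphic to the
descent algebra of $W$. Moreover, the splitting formula
\[
(\Ind f)*g=\Ind(f*\Res g)
\]
holds for $f\in\mathcal C_F$ and $g\in\mathcal C$.
\end{proposition}

\begin{proof}
The first assertion holds because $W$ acts by automorphisms. The rank follows
from Burnside's lemma and the Shephard--Todd identity
$\sum_wt^{\dim\Fix(w)}=\prod_i(t+e_i)$.

The map $j$ is $W$-equivariant and injective, and
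$a*j(G)=j(\pack(a)G)$. So $j((\Z\Sigma)^W)$ is a left ideal isomorphic to
$(\Z\Sigma)^W$, and $f\mapsto f*o=j(\pack f)$ projects onto it. Bidigare's
theorem identifies this ring with the opposite of the descent algebra.

Finally, $\pack(a)F=\pack(a)$ for $a\in F\cdot P$, so $f*g=f*\Res g$. Since $g$
is invariant, $(wf)*g=w(f*g)$. Summing over $W/W_F$ gives the formula.
\end{proof}

In Example~\ref{NT}, $\mathcal C$ is $\CQSym_n$, the map $\Ind$ is the external
product, and $\Res$ is a component of the iterated coproduct. We thus recover
the splitting formula of \cite{NT1}.

\end{document}
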